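\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{known}{Theorem}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[A short proof of \v Sari\'c's theorem on bendings]{A short proof of
\v Sari\'c's theorem on bendings by finitely additive transverse cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a maximal geodesic lamination on a closed hyperbolic surface.
\v Sari\'c found a genus independent condition on a finitely additive
transverse cocycle to $\lambda$ under which the pleating map is injective on the
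circle at infinity. We give a short proof of his theorem. Our constants are
absolute except for one factor $\cosh(l^*/2)$, where $l^*$ is the largest
diameter of an edge of the train track. An example shows that this factor is
necessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed hyperbolic surface $S$ with a maximal geodesic lamination
$\lambda$. The lift $\tilde\lambda$ cuts $\HH^2\subset\HH^3$ into ideal
triangles, the {\it plaques}. Bonahon \cite{Bon} showed how to bend $\HH^2$
along $\tilde\lambda$ by any $(\mathbb R/2\pi\mathbb Z)$-valued {\it transverse
cocycle} $\beta$, that is, by any finitely additive function of arcs transverse
to $\lambda$ which is invariant under homotopies respecting $\lambda$. The
outcome is the {\it pleating map} $\tilde f_\beta:\HH^2\to\HH^3$. This paper
gives a short proof of \v Sari\'c's criterion \cite{Sar} for $\tilde f_\beta$ to
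be injective on the boundary.

\subsection{Pleating maps along measured and finite laminations}
Suppose that $\beta$ is a positive measure whose mass on unit arcs is uniformly
small. Then $\tilde f_\beta$ is a bilipschitz embedding, by a theorem of Epstein,
Marden and Markovic \cite{EMM} (cf.\ also \cite{BCY}). Kahn and Markovic
\cite{KM} obtained a genus independent criterion in terms of complex
Fenchel--Nielsen coordinates. \v Sari\'c \cite{SarFN} proved a version of it
using cocycles to laminations with finitely many leaves.

\subsection{Finitely additive cocycles and \v Sari\'c's theorem}
A general cocycle is measured on the {\it ties} $k_1,\dots,k_n$ of a train track
carrying $\lambda$. These are the short sides of the long rectangles which form
the train track (cf.\ \S2). Let $w_*$ and $w^*$ be the least and the greatest of
the lengths $|k_i|$. Let $l^*$ be the greatest diameter of a rectangle, and $l_*$
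the least distance between the two short sides of a rectangle. The set of ties is
{\it geometric} if $w^*\le1/20$ and the leaves cross the ties at angles in
$[\pi/4,3\pi/4]$. In \cite[\S2]{Sar} the same bounds are imposed on the angles of
the rectangles instead; we allow either convention.

For $\theta\in\mathbb R/2\pi\mathbb Z$, let $|\theta|\in[0,\pi]$ be its distance
from $0$. Put $\|\beta\|_{max}=\max_i|\beta(k_i)|$. Given $\delta>0$, choose on
each tie $k_i$ an endpoint $o_i$ and finitely many components of
$k_i\setminus\lambda$ of total length greater than $(1-\delta)|k_i|$. The
{\it $\delta$-variation} $\|\beta\|_{var_\delta}$ is the maximum of
$|\beta([o_i,q])|$ over all $i$ and all points $q$ of the chosen components of
$k_i$. Everything below holds for any such choices.

\begin{known}[{\v Sari\'c \cite[Theorem 1.1]{Sar}}]
Consider a geometric set of ties with
\begin{equation}\label{eq:thin}
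w^*<\frac{e^{-2l^*}\tanh\frac{l_*}{2}}{8\pi}.
\end{equation}
For suitable genus independent $\epsilon,\delta>0$, the inequalities
$\|\beta\|_{max}<\epsilon w_*$ and $\|\beta\|_{var_\delta}<\epsilon$ imply that
$\tilde f_\beta$ extends continuously to an injection
$\partial_\infty\HH^2\to\partial_\infty\HH^3$.
\end{known}

The statement in \cite{Sar} chooses $\epsilon$ and $\delta$ before the surface
and the ties, whereas Remark 1.3 and the proof in that paper compute them from
$l^*$ and $l_*$. We will see that $\delta$ can be absolute and that $\epsilon$
need not depend on $l_*$, but that $\epsilon$ must depend on $l^*$.

\subsection{The main result}
We prove the theorem in the following form.

\begin{theorem}\label{thm:main}
Let $\epsilon=\delta=10^{-5}$. Let $S$ be any closed hyperbolic surface,
$\lambda$ a maximal geodesic lamination on $S$, and $\{k_1,\dots,k_n\}$ a
geometric set of ties satisfying \eqref{eq:thin}. If an
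$(\mathbb R/2\pi\mathbb Z)$-valued transverse cocycle $\beta$ satisfies
\begin{equation}\label{eq:hyp}
\|\beta\|_{max}<\frac{\epsilon\, w_*}{\cosh(l^*/2)}
\qquad\text{and}\qquad
\|\beta\|_{var_\delta}<\epsilon,
\end{equation}
then for all $x,y\in\HH^2$
\begin{equation}\label{eq:qi}
\tfrac12 d(x,y)-2\le d\big(\tilde f_\beta(x),\tilde f_\beta(y)\big)\le d(x,y),
\end{equation}
and $\tilde f_\beta$ extends continuously to an injection
$\partial_\infty\HH^2\to\partial_\infty\HH^3$.
\end{theorem}

\begin{remark}
In particular, \v Sari\'c's theorem holds with $10^{-5}/\cosh(l^*/2)$ as its
$\epsilon$ and $10^{-5}$ as its $\delta$. For comparison, when $l^*=1/5$ and
$l_*\ge1/20$, the values in \cite[Remark 6.2]{Sar} are
$\epsilon=\delta\approx3.6\times10^{-17}$, with $w^*\approx4.4\times10^{-10}$.
\end{remark}

The next proposition is not used in the proof. It shows that the dependence on
$l^*$ in \eqref{eq:hyp} is sharp up to a constant factor. Taking $R$ large, it
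also shows that \v Sari\'c's theorem is false if $\epsilon$ is read as an
absolute constant.

\begin{proposition}\label{prop:sharp}
For each $R\ge3$ there is a family of genus two surfaces, with maximal geodesic
laminations, geometric sets of ties satisfying \eqref{eq:thin}, and cocycles
$\beta$, along which $l^*\to2R$,
$$
\|\beta\|_{var_\delta}\le\|\beta\|_{max}<\frac{9\,w_*}{\cosh(l^*/2)}
\qquad\text{for every }\delta>0,
$$
and each $\tilde f_\beta$ maps some complete geodesic to a bounded set.
\end{proposition}

\subsection{Outline of the proof}
The proof in \cite{Sar} follows a geodesic through the train track and shows
that a sequence of cones along it stays nested after bending. The geodesic may
cross only some of the leaves in a rectangle, and the $\beta$-mass of those
leaves need not be small. This leads to estimates for large rotations acting on
tangent vectors, and to a division into five cases.

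We go around such rectangles. A geodesic segment can be replaced by a nearby
path which crosses $\tilde\lambda$ only by passing from one long side of a
rectangle to the other. The total length of these crossings is at most twice the
length of the segment (Lemma \ref{lem:chain}). The bending along a crossing moves
a nearby point by at most a constant times $\epsilon$ times the length of the
crossing (Lemma \ref{lem:rung}). By the triangle inequality $\tilde f_\beta$
almost preserves the distance $4$, and \eqref{eq:qi} follows (\S4).

Several ingredients are borrowed. Bounding the factors of Bonahon's product by
lengths of gaps goes back to \cite{Bon} (cf.\ \cite[Lemma 5.5]{Sar}). The division
of the gaps into two classes, and the use of a lower bound on the width of a
rectangle, come from \cite[\S2, \S6.3]{Sar}. The last step is an instance of
Gromov's local-to-global principle (cf.\ \cite[Chapitre 3]{CDP}), which we derive
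from the hyperbolic Ptolemy inequality (cf.\ \cite{Val}). All these estimates are
proved below. Beyond elementary geometry, the proof quotes only the construction
of $\tilde f_\beta$ and the boundary extension of quasi-isometric embeddings.

\section{Geodesic laminations and train tracks}

In this section we reroute a geodesic segment so that it crosses the leaves of
each rectangle all together or not at all. The cocycle plays no role here.

We use the train tracks of \cite[\S2]{Sar}, lifted to $\HH^2$. Thus
$\tilde\lambda$ is covered by a locally finite family of geodesic quadrilaterals
with disjoint interiors, the {\it (long) rectangles}. A rectangle has two opposite
{\it long sides}, each contained in a plaque, and two {\it short sides}, or ties.
It meets $\tilde\lambda$ in a nonempty set of arcs running from one short side to
the other. Each tie lies in a {\it switch}. A switch is a short side of one
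rectangle which, seen from its other side, is either a short side of a second
rectangle or the union of short sides of two further rectangles.

The only properties of a geometric set of ties satisfying \eqref{eq:thin} that we
need are
\begin{equation}\label{eq:geom}
w^*\le\min\{\tfrac1{20},\tfrac12 l_*\},\qquad
\text{all angles of the rectangles lie in }[\tfrac\pi6,\tfrac{5\pi}6].
\end{equation}
These are immediate, except for the angle bound when the hypothesis concerns the
angles with the leaves. In that case, let an arc of a leaf of length $t$ join the
short sides $k,k'$ of a rectangle, and let $K$ be the geodesic containing $k$. By
\eqref{eq:thin} we have $w^*\le\frac1{25}\tanh t$. Hence, for $p\in k$ and
$p'\in k'$,
\begin{align*}
\sinh d(p',K)&\ge\tfrac1{\sqrt2}\sinh t-w^*\cosh t>\tfrac23\sinh t,\\
\sinh d(p',p)&\le\sinh(t+2w^*)\le e^{2w^*\coth t}\sinh t<\tfrac43\sinh t.
\end{align*}
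So the rectangle lies on one side of $K$, and $[p,p']$ meets $K$ at an angle whose
sine exceeds $1/2$, as required.

Let $X$ be the union of the long sides and the complement of the rectangles. It
is disjoint from $\tilde\lambda$. Every point of $\HH^2$ is within $w^*$ of $X$,
because the closed $w^*$-neighborhood of a long side is convex and contains all
four vertices of its rectangle. A {\it rung} is a geodesic arc joining the two
long sides of a rectangle. Every tie is a rung.

\begin{lemma}\label{lem:chain}
For $x,y\in X$ there are plaques $P_0,\dots,P_m$ with $x\in P_0$, $y\in P_m$, and
rungs $s_i$ from $P_{i-1}$ to $P_i$, such that every point of every $s_i$ is
within $w^*$ of $[x,y]$ and
$$
\sum_{i=1}^m|s_i|\le2\,d(x,y).
$$
\end{lemma}

\begin{proof}
The segment $[x,y]$ meets the interiors of finitely many rectangles, each in a
chord $(u,v)$. Keep the chords which are rungs, and replace every other chord by a
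path in the boundary of its rectangle, as follows. If $u$ and $v$ lie on adjacent
sides, say with $u$ on the short one, go through the common vertex $p$. The sine
rule and \eqref{eq:geom} give $\sinh d(u,p)\le2\sinh d(u,v)$, so
$d(u,p)\le2d(u,v)$. If $u$ and $v$ lie on the two short sides, go around by either
long side, and note that $2w^*\le l_*\le d(u,v)$. In both cases the detour travels
at most $2d(u,v)$ along ties.

We obtain a polygonal path from $x$ to $y$ whose part outside $X$ has length at
most $2d(x,y)$ and stays within $w^*$ of $[x,y]$. An excursion of this path out of
$X$ is either one of the rungs that we kept, or it avoids the interiors of the
rectangles. In the second case it is confined to the part of a switch between two
consecutive vertices, which is a tie. If it returns to its starting point, erase
it. Otherwise it covers the tie, and we replace it by the tie. Now every excursion
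is a rung. Between excursions the path stays in $X$, hence in a single plaque.
\end{proof}

\section{The realization of a transverse cocycle along a rung}

In this section we recall the definition of $\tilde f_\beta$ and estimate the
bending across one rectangle.

For plaques $P\ne Q$, let $\beta(P,Q)$ be the $\beta$-mass of a geodesic arc
joining them. Orient the leaves separating $P$ from $Q$ to the left as seen from
$P$, and write $R_g^\theta$ for the rotation of $\HH^3$ by $\theta$ about $g$. A
plaque $T$ separating $P$ from $Q$ has a side $g_T^P$ facing $P$ and a side
$g_T^Q$ facing $Q$. Put
$$
B_T=R_{g_T^P}^{\beta(P,T)}R_{g_T^Q}^{-\beta(P,T)}.
$$
Bonahon's construction (\cite{Bon}; cf.\ \cite[\S4]{Sar}) gives the following, for
every $\beta$. The map $\tilde f_\beta$ preserves lengths of paths, so it is
$1$-Lipschitz. On each plaque $P$ it agrees with an isometry
$\varphi_P\in PSL_2(\mathbb C)$, and
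\begin{equation}\label{eq:product}
\varphi_P^{-1}\varphi_Q=\lim B_{T_1}B_{T_2}\cdots B_{T_j}R_g^{\beta(P,Q)}.
\end{equation}
Here $g$ is the side of $Q$ facing $P$, and the limit is over finite sets
$\{T_1,\dots,T_j\}$, ordered from $P$ to $Q$, which exhaust the separating plaques.

\begin{lemma}\label{lem:rung}
Assume the hypotheses of Theorem \ref{thm:main}. If a rung $s$ from a plaque $P$
to a plaque $Q$ lies in the closed ball of radius $r$ about $z\in\HH^2$, then
$$
d(\varphi_Pz,\varphi_Qz)\le21\,\epsilon\,e^r|s|.
$$
\end{lemma}

\begin{proof}
Let $T$ separate $P$ from $Q$. Choose upper half-space coordinates in which the
asymptotic geodesics $g_T^P$ and $g_T^Q$ are the vertical lines over
$a,b\in\mathbb R$. For $q\in\HH^2$ put $\omega_T(q)=|a-b|/\hgt(q)$, where $\hgt$ is
the height. Then $B_T$ is the horizontal translation by
$(1-e^{\pm i\beta(P,T)})(a-b)$, and $\log\hgt$ is $1$-Lipschitz. Therefore
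\begin{equation}\label{eq:omega}
d(z,B_Tz)\le|\beta(P,T)|\,\omega_T(z),\qquad
\omega_T(q)\le e^{d(q,q')}\omega_T(q').
\end{equation}
Since $g$ meets $s$, the rotation $R_g^\theta$ moves $z$ by at most
$|\theta|\sinh r$. Any two isometries satisfy $d(z,ABz)\le d(z,Az)+d(z,Bz)$. If $u$
is the endpoint of $s$ in $P$, then \eqref{eq:product} and \eqref{eq:omega} give
\begin{equation}\label{eq:sum}
d(\varphi_Pz,\varphi_Qz)\le e^r\big(W(u)+|\beta(P,Q)|\big),
\qquad W=\sum_T|\beta(P,T)|\,\omega_T.
\end{equation}

Let $[p_1,p_2]\ni u$ be the long side in $P$ of the rectangle of $s$, and let
$k_i$ denote its short side at $p_i$. We first bound $W(p_i)$. The plaques $T$ meet
$k_i$ in disjoint arcs, the {\it gaps}. In the coordinates above,
$$
|k_i\cap T|\ge\frac{|a-b|}{\max_{k_i}\hgt}\ge e^{-1/20}\,\omega_T(p_i).
$$
Outside a set of gaps of total length less than $\delta|k_i|$, one of
$|\beta(P,T)|$ and $|\beta(T,Q)|$ is less than $\epsilon$. As
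$|\beta(P,Q)|<\epsilon$, additivity gives $|\beta(P,T)|<2\epsilon$ there. On the
remaining gaps $|\beta(P,T)|\le\pi$. Thus
\begin{equation}\label{eq:corner}
W(p_i)\le e^{1/20}(2\epsilon+\pi\delta)|k_i|\le6\epsilon|k_i|.
\end{equation}
Let $h$ be the hyperbolic sine of the signed distance to the geodesic containing
the other long side, taken positive on $[p_1,p_2]$. By \eqref{eq:geom},
$h(p_i)\ge\frac12|k_i|$.

We now pass from the vertices to $u$. In the hyperboloid model of $\HH^2$, the
functions $h$ and $\omega_T$ are restrictions of linear forms. Moreover, if
$l=d(p_1,p_2)$ and $t=d(p_1,u)$, then
$$
u=c_1p_1+c_2p_2,\qquad c_1=\frac{\sinh(l-t)}{\sinh l},\qquad
c_2=\frac{\sinh t}{\sinh l}.
$$
Put $w=c_1|k_1|+c_2|k_2|$. Since $c_1+c_2=\cosh(t-l/2)/\cosh(l/2)$, we have
$$
\frac{w_*}{\cosh(l^*/2)}\le w\le\frac1{20}.
$$
Hence $|\beta(P,Q)|=|\beta(k_1)|<\epsilon w$ by \eqref{eq:hyp}. Linearity and
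\eqref{eq:corner} give $W(u)\le6\epsilon w$. Likewise
$\sinh|s|\ge h(u)\ge w/2\ge\sinh(w/3)$, so $w\le3|s|$. The bound in \eqref{eq:sum}
is therefore at most $7\epsilon e^rw\le21\epsilon e^r|s|$.
\end{proof}

\section{Injectivity on the boundary}

In this section we prove Theorem \ref{thm:main}. Write $f=\tilde f_\beta$, and
recall that $f$ is $1$-Lipschitz.

\subsection{Points at distance $4$}
Suppose that $d(x,y)=4$. Choose $x',y'\in X$ within $1/20$ of $x,y$ and apply
Lemma \ref{lem:chain} to them. The rungs have total length at most $8.2$ and lie
within $4.15<\log64$ of $y'$. By Lemma \ref{lem:rung} with $z=y'$ and the triangle
inequality,
$$
d(\varphi_{P_0}y',\varphi_{P_m}y')\le21\cdot10^{-5}\cdot64\cdot8.2<\tfrac18.
$$
Now $f(x')=\varphi_{P_0}x'$, $f(y')=\varphi_{P_m}y'$, and $\varphi_{P_0}$ is an
isometry. Thus $d(f(x'),f(y'))>d(x',y')-\frac18$, and so
\begin{equation}\label{eq:local}
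d(f(x),f(y))>4-\tfrac4{20}-\tfrac18>\tfrac{11}3.
\end{equation}

\subsection{The end of the proof}
For points $p,q$ of the upper half-space put
$$
\rho(p,q)=\sinh\frac{d(p,q)}2=\frac{|p-q|}{2\sqrt{\hgt(p)\hgt(q)}}.
$$
Ptolemy's inequality in $\mathbb R^3$, divided by four times the square root of
the product of the four heights, reads
\begin{equation}\label{eq:ptolemy}
\rho(o,q)\rho(p,p')\le\rho(o,p)\rho(q,p')+\rho(o,p')\rho(p,q).
\end{equation}

In proving \eqref{eq:qi} we may assume $d(x,y)\ge4$. Let $q_j$ be the image under
$f$ of the point at distance $2j$ from $x$ on the ray from $x$ through $y$, and put
$\rho_j=\rho(q_0,q_j)$. We have $\rho(q_j,q_{j+1})\le\sinh1<\frac65$, while
$\rho(q_{j-1},q_{j+1})>\sinh\frac{11}6>3$ by \eqref{eq:local}. Taking
$(o,p,q,p')=(q_0,q_{j-1},q_j,q_{j+1})$ in \eqref{eq:ptolemy} gives
$$
\rho_{j-1}+\rho_{j+1}\ge\tfrac52\rho_j\qquad(j\ge1).
$$
As $\rho_0=0$, induction yields $\rho_{j+1}\ge2\rho_j$. As $\rho_2>3$, for $j\ge2$
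we get $2\rho_j\ge2^j$ and hence $d(q_0,q_j)\ge2j\log2\ge j$. Choose $j\ge2$ with
$|d(x,y)-2j|\le1$. Then $d(f(x),f(y))\ge j-1\ge\frac12d(x,y)-2$, which proves
\eqref{eq:qi}.

Finally, a continuous quasi-isometric embedding $\HH^2\to\HH^3$ extends
continuously to $\HH^2\cup\partial_\infty\HH^2$, and the extension maps
$\partial_\infty\HH^2$ injectively into $\partial_\infty\HH^3$ (cf.\
\cite[Chapitre 3]{CDP} or \cite[III.H.1.7, III.H.3.9]{BH}). This completes the
proof of Theorem \ref{thm:main}.\qed

\section{The dependence on $l^*$}

In this section we prove Proposition \ref{prop:sharp}. We glue two pairs of pants
with long cuffs without twisting, so that the lifts of the cuffs crowd together.
This is the crowding which the twist by $1$ prevents in \cite{KM}. Fix $R\ge3$. All
limits are taken as a parameter $\sigma>0$ tends to $0$, and all assertions are
made for small $\sigma$.

\subsection{The surface and the cocycle}
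Let $H$ be the right-angled hexagon with three alternate sides, the {\it seams},
of length $\sigma$. Its other three sides have length $L\to\infty$. Double $H$
along the seams to get a pair of pants, and double again to get $S$. Let $\gamma$
be the union of the three cuffs. Prolong each lifted seam by turning left at both
ends and following the lifts of $\gamma$ forever. Call the geodesic with the same
ideal endpoints a {\it diagonal}. The diagonals project to the usual spiraling
ideal triangulations of the two pairs of pants (cf.\ \cite[\S3.9]{Th}). With
$\gamma$ they form a maximal geodesic lamination $\lambda$.

Let $\beta$ give mass $2\sigma$ to each intersection with $\gamma$, so that
$\tilde f_\beta$ bends by $2\sigma$ along each lift of $\gamma$. The lifted seams
line up to form complete geodesics. Such a geodesic $c$ is crossed orthogonally, at
intervals of length $\sigma$, by lifts $g_j$ of $\gamma$, $j\in\mathbb Z$. Hence
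$\tilde f_\beta(c)$ is a planar polygonal line with sides $\sigma$ and exterior
angles $2\sigma$, always turning the same way. The isometry of the plane which
advances it by one side has trace $2\cosh(\sigma/2)\cos\sigma<2$. This isometry is
elliptic, so $\tilde f_\beta(c)$ is bounded.

\subsection{The train track}
Put $w=\frac14\sigma\cosh R$. On each of the six arcs of length $L$ into which the
seams divide $\gamma$, mark the two points at distance $R$ from the ends. Between
them mark further points, at spacings in $[1,2]$. The switches are the arcs of
length $2w$ orthogonal to $\gamma$ and centered at the marked points. Join
consecutive switches on each of the six arcs by a rectangle. These rectangles
extend to a distance between $w/2$ and $w$ on both sides of $\gamma$. Their
interiors are disjoint. Indeed, a point of $g_j$ at distance $r\ge R$ from $c$ is at
distance $\operatorname{arcsinh}(\sinh\sigma\cosh r)>3w$ from $g_{j\pm1}$.

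It remains to define the rectangles which cross $c$. Place $c$ on the horizontal
axis and $g_0$ on the vertical axis of the Klein model, and stretch horizontally by
$1/\sigma$. Geodesics remain straight lines. In the limit, $g_j$ becomes
$\{j\}\times(-1,1)$, the diagonal $e_j$ of the seam between $g_j$ and $g_{j+1}$ runs
from $(j,-1)$ to $(j+1,1)$, and the switches nearest to $c$ become
$$
[j-\tfrac14,j+\tfrac14]\times\{\pm\tanh R\}.
$$
The diagonal $e_j$ crosses two of these switches, at horizontal distance
$\frac12(1-\tanh R)<\frac1{400}$ from their centers. Thus its two tails beyond
these switches start within $w/100$ of $g_j$ and $g_{j+1}$. They approach these
geodesics exponentially, so they run inside the rectangles already defined. Since
$L\to\infty$, they are within $o(\sigma)$ of $g_j$ and $g_{j+1}$ from the last switch
before the next seam onward. It follows that, between the heights $\pm\tanh R$,
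the whole of $\tilde\lambda$ converges in our picture to the union of the $g_j$ and
the $e_j$.

Divide each switch nearest to $c$ halfway between its center and the diagonal $e_j$
which crosses it. Join the two pieces crossed by $g_j$ by a rectangle, and do the
same for the two pieces crossed by $e_j$. In the limit these rectangles are
parallelograms with disjoint interiors, whose long sides miss all the $g_j$ and
$e_j$. Doing this for every $c$ gives a train track carrying $\lambda$.

\subsection{The end of the proof}
We have $l^*\to2R$, $l_*\ge1$ and $w^*=2w\to0$. The ties meet both the leaves and
the long sides at angles tending to $\pi/2$. So the set of ties is geometric under
both conventions, and \eqref{eq:thin} holds. Each tie has length at least $0.99w$
and meets $\gamma$ at most once. Therefore, for every $\delta>0$,
$$
\|\beta\|_{var_\delta}\le\|\beta\|_{max}=2\sigma=\frac{8w}{\cosh R}
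<\frac{9\,w_*}{\cosh(l^*/2)}.
$$
This proves Proposition \ref{prop:sharp}.\qed

\end{document}
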